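\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\def\A{{\cal A}}
\def\J{{\cal J}}
\def\R{{\cal R}}
\def\id{{\rm id}}
\def\ot{\otimes}
\def\act{\triangleleft}
\def\sphere{\mathbb{S}}
\def\fidi{\hskip5pt \vrule height4pt width4pt depth0pt \par}

\begin{document}

\title{A short proof of the Galois property for the noncommutative
instanton bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Bonechi, Ciccoli, D\c abrowski and
Tarlini that the quantum instanton bundle $\sphere^7_q\to\Sigma^4_q$ is a
coalgebra--Galois extension. Injectivity and surjectivity of the canonical
map come from one argument with two $2\times2$ matrices.
\end{abstract}

\medskip
\noindent
{\bf Math.Subj.Classification}: 16T15, 16T20, 58B32, 58B34

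\section{Introduction}

In noncommutative geometry a coaction defines a principal bundle only if its
canonical map is bijective. This Galois condition makes sense even when the
structure group is just a coalgebra \cite{Sch,BH1}. The quantum Hopf
fibration $\sphere^7_q\to\Sigma^4_q$ of Bonechi, Ciccoli and Tarlini
\cite{BCT} is of this kind. Its structure coalgebra is that of $SU_q(2)$, but
the coaction is not multiplicative, so the usual verification on generators
is not available.

Bijectivity was proved for this bundle by Bonechi, Ciccoli, D\c abrowski and
Tarlini \cite{BCDT}. They compute the action of $\A(U_q(4))$ on a monomial
basis of $\A(SU_q(2))$ and construct a right inverse of the canonical map by
four recursion formulas. Injectivity is then obtained by a simultaneous
induction on sixteen identities.

The second half of that proof can be replaced by a general theorem of
Schauenburg and Schneider \cite[Theorem 5.9]{SS} and of Brzezi\'nski
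\cite[Theorem 4.6]{Brz}: for a coseparable coalgebra and a bijective
entwining, surjectivity implies bijectivity. The application to the instanton
bundle is announced in \cite{BCDT} and discussed in \cite[Section 2.4.1]{BH2},
and a constructive proof of the general theorem is given in \cite{BB}. As far
as we know, the shortest proof available so far is this combination of the
recursion of \cite{BCDT} with the general theorem.

The proof given here uses neither of the two. We show that every nonzero Hopf
module contains a nonzero coinvariant element. The kernel and the cokernel of
the canonical map are Hopf modules with no such element, so both vanish.

To find a coinvariant we take a nonzero $SU_q(2)$--tensor of least rank in the
module. The two diagonal blocks of $U_q(4)$ act on $\A(SU_q(2))$ simply by
right and by left multiplication. If the rank were positive, we could therefore
lower it by contracting the last index with the coordinates $z_1,z_2$, or the
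first index with $z_3,z_4$. These contractions must vanish, which forces the
tensor to be annihilated by both $R=z_1z_1^*+z_2z_2^*$ and $1-q^2R$, a
contradiction. For $q=1$ this reflects the covering of $\sphere^4$ by its two
stereographic charts. No basis of $\A(SU_q(2))$, no candidate for the inverse
map and no presentation of $\A(\Sigma^4_q)$ are needed. Beyond the construction
of the bundle we use only the cosemisimplicity of $\A(SU_q(2))$.

Studying the canonical map through Hopf modules and their coinvariants is a
standard method, see \cite{Sch,SS} and, for graded rings, \cite{Dade}. The two
matrices used in the contractions are built from the generators of the spin
$1/2$ bundle found in \cite[Proposition 7]{BCT}. Lemma \ref{module} is a
basis--free counterpart of \cite[Lemma 1]{BCDT} and is proved directly. What we
add is the contraction of a tensor of least rank at its two ends.

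\section{The four-sphere $\Sigma^4_q$ and its structure coalgebra}

We follow the conventions of \cite{BCT,BCDT}. Throughout, $q$ is any nonzero
real number. The Hopf $*$--algebra $H=\A(U_q(4))$ has generators $t_{ij}$,
$1\leq i,j\leq4$, and the inverse of the central element
$D_q=\sum_\sigma(-q)^{\ell(\sigma)}t_{\sigma(1)1}\cdots t_{\sigma(4)4}$, with
\begin{equation}\label{cr}
\begin{array}{c}
t_{ik}t_{jk}=q\,t_{jk}t_{ik}\;,\qquad t_{ki}t_{kj}=q\,t_{kj}t_{ki}
\qquad(i<j)\;,\\[3pt]
t_{il}t_{jk}=t_{jk}t_{il}\;,\qquad
t_{ik}t_{jl}-t_{jl}t_{ik}=(q-q^{-1})\,t_{jk}t_{il}\qquad(i<j,\ k<l)\;.
\end{array}
\end{equation}
One has $\Delta(t_{ij})=\sum_kt_{ik}\ot t_{kj}$ and $t_{ij}^*=S(t_{ji})$, so
that $\sum_it_{ji}t_{ki}^*=\delta_{jk}$.

The elements $z_i=t_{4i}$ generate the $*$--subalgebra $P=\A(\sphere^7_q)$ of
\cite{VS}, in which
\begin{equation}\label{s7}
\begin{array}{c}
z_iz_j=qz_jz_i\quad(i<j)\;,\qquad z_j^*z_i=qz_iz_j^*\quad(i\neq j)\;,\\[3pt]
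z_k^*z_k=z_kz_k^*+(1-q^2)\sum_{j<k}z_jz_j^*\;,\qquad\sum_{k=1}^4z_kz_k^*=1\;.
\end{array}
\end{equation}
The coproduct restricts to a coaction $P\to P\ot H$, written
$p\mapsto p_{(0)}\ot p_{(1)}$, with $\Delta(z_i)=\sum_az_a\ot t_{ai}$ and
$\Delta(z_i^*)=\sum_az_a^*\ot t_{ai}^*$.

We split the matrix $(t_{ij})$ into $2\times2$ blocks, and call $t_{ij}$
\emph{off--block} if exactly one of $i,j$ lies in $\{1,2\}$. Let $\R$ be the
right ideal of $H$ generated by the eight off--block entries and by
\begin{equation}\label{ideal}
t_{11}-t_{44}\,,\quad t_{12}+t_{43}\,,\quad t_{21}+t_{34}\,,\quad
t_{22}-t_{33}\,,\quad t_{11}t_{22}-q\,t_{12}t_{21}-1\,.
\end{equation}
It is also a coideal. Hence $C=H/\R$ is a coalgebra and a right $H$--module,
with $r(x)\cdot y=r(xy)$, where $r:H\to C$ is the quotient map.

Let $u_{ij}$, $1\leq i,j\leq2$, be the generators of $\A(SU_q(2))$. They are
subject to (\ref{cr}) and to $u_{11}u_{22}-q\,u_{12}u_{21}=1$. By
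\cite[Proposition 4]{BCT} and its proof, the map
\begin{equation}\label{iso}
\A(SU_q(2))\longrightarrow C\;,\qquad
u_{j_1i_1}\cdots u_{j_ni_n}\longmapsto r(t_{j_1i_1}\cdots t_{j_ni_n})
\end{equation}
is an isomorphism of coalgebras. As in \cite{BCDT}, we use it to identify $C$
with $\A(SU_q(2))$. Juxtaposition in $C$ denotes the product of
$\A(SU_q(2))$, and the dot is reserved for the action of $H$.

\begin{lemma}\label{module}
For every $c\in C$,
\begin{equation}\label{action}
(c\cdot t_{ij})_{i,j=1}^4=
\begin{pmatrix}
c\,u_{11}&c\,u_{12}&0&0\\
c\,u_{21}&c\,u_{22}&0&0\\
0&0&u_{22}\,c&-u_{21}\,c\\
0&0&-u_{12}\,c&u_{11}\,c
\end{pmatrix}.
\end{equation}
In particular, for $(k,l)=(1,2)$ and $(3,4)$ the element
$d_{kl}=t_{kk}t_{ll}-q\,t_{kl}t_{lk}$ acts on $C$ as the identity.
\end{lemma}
{\it Proof}. Let $\J\subseteq\R$ be the right ideal generated by the off--block
entries. By (\ref{cr}), two generators commute up to a nonzero scalar, except
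for the pairs $t_{ik},t_{jl}$ with $i<j$, $k<l$. The commutator of such a pair
is a multiple of $t_{jk}t_{il}=t_{il}t_{jk}$. Unless the four indices all lie in
$\{1,2\}$ or all lie in $\{3,4\}$, one of $t_{jk},t_{il}$ is off--block, so the
commutator belongs to $\J$. It follows that $\J$ is a two--sided ideal, whence
$C\cdot\J=0$, and that the two diagonal blocks commute modulo $\J$.

The upper block of (\ref{action}) is immediate from (\ref{iso}). Write $c=r(x)$,
with $x$ a polynomial in the upper diagonal block. For an entry $t$ of the lower
diagonal block,
$$
c\cdot t=r(xt)=r(tx)=r(t)\cdot x=r(t)\,c\;,
$$
and $r(t)$ is read off from (\ref{ideal}). Finally, by (\ref{action}), $d_{12}$
and $d_{34}$ act as right and left multiplication by
$u_{11}u_{22}-q\,u_{12}u_{21}=1$. \fidi

\medskip
The coalgebra $C$ coacts on $P$ by $\Delta_r=(\id\ot r)\Delta$, and the quantum
four--sphere is defined by
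$$
B=\A(\Sigma^4_q)=\{b\in P\ |\ \Delta_r(b)=b\ot1\}\;.
$$

We shall use one standard fact \cite{Wor,DK}. A Hopf $*$--algebra generated by
the entries of a unitary corepresentation matrix, such as $\A(SU_q(2))$, is
cosemisimple. Thus every subcomodule of a $C$--comodule is a direct summand,
and there is a Haar functional $h:C\to\mathbb{C}$ with $h(1)=1$ and
$(\id\ot h)\Delta(c)=h(c)1$.

\section{The canonical map of the bundle $\sphere^7_q$ over $\Sigma^4_q$}

If $M$ is a right $P$--module, then so is $M\ot C$, with
$$
(m\ot c)\act p=m\,p_{(0)}\ot c\cdot p_{(1)}\;.
$$
A \emph{Hopf module} is a right $P$--module $M$ with a coaction
$\rho:M\to M\ot C$ such that $\rho(mp)=\rho(m)\act p$. An element $m$ is
\emph{coinvariant} if $\rho(m)=m\ot1$. The averaging operator
$E=(\id\ot h)\rho$ projects $M$ onto its coinvariants and commutes with all
comodule maps.

The algebra $P$ is a Hopf module with $\rho=\Delta_r$. In particular
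$\Delta_r(bp)=b\,\Delta_r(p)$ for $b\in B$. Hence $B$ is a subalgebra, and the
\emph{canonical map}
$$
\chi:P\ot_BP\longrightarrow P\ot C\;,\qquad
p'\ot_Bp\longmapsto p'\,\Delta_r(p)
$$
is well defined. The following Lemma is proved in Section 4.

\begin{lemma}\label{coinv}
Every nonzero Hopf module contains a nonzero coinvariant element.
\end{lemma}

From it we deduce the main result, which is Proposition 2 of \cite{BCDT}.

\begin{proposition}\label{main}
For $P=\A(\sphere^7_q)$, $B=\A(\Sigma^4_q)$ and $C=\A(U_q(4))/\R$, the canonical
map $\chi$ is bijective.
\end{proposition}
{\it Proof}. The space $P\ot_BP$ is a Hopf module through its second factor. The
space $P\ot C$ is a Hopf module with action $\act$ and coaction $\id\ot\Delta$,
because $\Delta(c\cdot x)=c_{(1)}\cdot x_{(1)}\ot c_{(2)}\cdot x_{(2)}$ for
$x\in H$. Since $P$ is a Hopf module, $\chi$ is right $P$--linear and colinear.
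Its kernel and cokernel are therefore Hopf modules.

As $E(P)=B$, the averaging operators of the source and of the target are
$$
E(p'\ot_Bp)=p'E(p)\ot_B1\;,\qquad E(p\ot c)=h(c)\,p\ot1\;.
$$
By the first formula, every coinvariant of $P\ot_BP$ has the form $p\ot_B1$.
Since $\chi(p\ot_B1)=p\ot1$, the kernel has no nonzero coinvariant. By the second
formula, $E(P\ot C)$ lies in the image of $\chi$. So $E$ vanishes on the
cokernel, which has no nonzero coinvariant either. By Lemma \ref{coinv} the
kernel and the cokernel are zero. \fidi

\section{Proof of the existence of coinvariants}

Put $R=z_1z_1^*+z_2z_2^*$ and
$$
X=\begin{pmatrix}z_1^*&z_2\\ z_2^*&-qz_1\end{pmatrix},\qquad
Y=\begin{pmatrix}z_4^*&qz_3\\ -z_3^*&z_4\end{pmatrix}.
$$
Denote by $X^*,Y^*$ the conjugate transposes and by ${\bf 1}$ the unit matrix.
Relations (\ref{s7}) give
\begin{equation}\label{norms}
\begin{aligned}
XX^*&=\begin{pmatrix}
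z_1^*z_1+z_2z_2^*&z_1^*z_2-qz_2z_1^*\\
z_2^*z_1-qz_1z_2^*&z_2^*z_2+q^2z_1z_1^*
\end{pmatrix}=R\,{\bf 1}\;,\\
YY^*&=\begin{pmatrix}
z_4^*z_4+q^2z_3z_3^*&qz_3z_4^*-z_4^*z_3\\
qz_4z_3^*-z_3^*z_4&z_3^*z_3+z_4z_4^*
\end{pmatrix}=(1-q^2R)\,{\bf 1}\;,
\end{aligned}
\end{equation}
both diagonal entries of $YY^*$ being equal to $z_3z_3^*+z_4z_4^*+(1-q^2)R$.

The next Lemma says that $X$ removes a factor $u_{ji}$ on the right, and that
$Y$ removes one on the left.

\begin{lemma}\label{contraction}
Let $M$ be a right $P$--module, $m\in M$, $c\in C$ and $j,s\in\{1,2\}$. Then
\begin{align}
\sum_{i=1}^2(m\ot c\,u_{ji})\act X_{is}&=mX_{js}\ot c\;,\label{right}\\
\sum_{i=1}^2(m\ot u_{ji}\,c)\act Y_{is}&=mY_{js}\ot c\;.\label{left}
\end{align}
\end{lemma}
{\it Proof}. Let $(k,l)$ be $(1,2)$ or $(3,4)$, and let $(w_k,w_l)$ be either
$(z_k^*,z_l^*)$ or $(z_l,-qz_k)$. We claim that
\begin{equation}\label{block}
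\sum_{i=k,l}(m\ot c\cdot t_{ji})\act w_i=m\,w_j\ot c\qquad(j=k,l)\;.
\end{equation}
Recall that off--block entries act on $C$ as zero. For the first choice of $w$
we may thus sum over $i=1,\dots,4$, and the left hand side is
$$
\sum_{a,i=1}^4mz_a^*\ot c\cdot(t_{ji}t_{ai}^*)=mz_j^*\ot c\;.
$$
For the second choice the left hand side is
$$
\sum_{a=k,l}mz_a\ot c\cdot(t_{jk}t_{al}-q\,t_{jl}t_{ak})\;.
$$
By (\ref{cr}) the bracket is $0$ for $j=a$, it is $d_{kl}$ for $(j,a)=(k,l)$, and
it is $-q\,d_{kl}$ for $(j,a)=(l,k)$. Since $c\cdot d_{kl}=c$, the claim follows.

Now insert (\ref{action}) in (\ref{block}). For $(k,l)=(1,2)$ we get
(\ref{right}), since the two choices of $(w_1,w_2)$ are the columns of $X$. For
$(k,l)=(3,4)$ we get (\ref{left}), since the two choices of $(w_4,-w_3)$ are, up
to sign, the columns of $Y$. \fidi

\bigskip
\noindent
{\it Proof of Lemma \ref{coinv}}. Let $M\neq0$ be a Hopf module. For words
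$I,J\in\{1,2\}^n$ put $u_{JI}=u_{j_1i_1}\cdots u_{j_ni_n}$. These elements, for
$n\geq0$, span $C$. A \emph{tensor of rank $n$} is a family
$(m_I)_{I\in\{1,2\}^n}$ in $M$ such that
$$
\rho(m_I)=\sum_Jm_J\ot u_{JI}\;.
$$
A tensor of rank $0$ is a coinvariant element.

Nonzero tensors exist. Indeed $\rho$ embeds $M$ in the comodule
$(M\ot C,\id\ot\Delta)$, so by cosemisimplicity there is a surjective comodule
map $\pi:M\ot C\to M$. For fixed $m\in M$ and a fixed word $K$, the elements
$m_I=\pi(m\ot u_{KI})$ form a tensor, and all such elements together span $M$.

Choose a nonzero tensor of least rank $n$, and suppose that $n\geq1$. For
$s=1,2$ and words $I$ of length $n-1$ define
$$
x^s_I=\sum_im_{Ii}\,X_{is}\;,\qquad y^s_I=\sum_im_{iI}\,Y_{is}\;.
$$
By Lemma \ref{contraction},
\begin{align*}
\rho(x^s_I)&=\sum_{J,j,i}(m_{Jj}\ot u_{JI}u_{ji})\act X_{is}
=\sum_Jx^s_J\ot u_{JI}\;,\\
\rho(y^s_I)&=\sum_{J,j,i}(m_{jJ}\ot u_{ji}u_{JI})\act Y_{is}
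=\sum_Jy^s_J\ot u_{JI}\;.
\end{align*}
So $x^s$ and $y^s$ are tensors of rank $n-1$, and they vanish by minimality. In
other words
$$
(m_{I1},\,m_{I2})\,X=0\;,\qquad(m_{1I},\,m_{2I})\,Y=0
$$
for all $I$. Multiply on the right by $X^*$ and $Y^*$ respectively, and use
(\ref{norms}). This gives $m_KR=0$ and $m_K(1-q^2R)=0$ for every word $K$ of
length $n$. Then every $m_K$ is zero, a contradiction. Hence $n=0$. \fidi

\section{Conclusions}

The proof of Proposition \ref{main} is now complete. We close with two
by--products.

First, the explicit inverse of \cite{BCDT} can be recovered. Let
$\vartheta(c)=\chi^{-1}(1\ot c)$ be the translation map. Take $M=P$ and $m=1$ in
Lemma \ref{contraction}, apply the $P$--bimodule map $\chi^{-1}$, and multiply on
the right by $X^*$ and $Y^*$. The result is
$$
\vartheta(c\,u_{ji})\,R=\big(X\vartheta(c)X^*\big)_{ji}\;,\qquad
\vartheta(u_{ji}\,c)\,(1-q^2R)=\big(Y\vartheta(c)Y^*\big)_{ji}\;.
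$$
Whenever $c\,u_{ji}=\lambda\,u_{ji}\,c$ for a scalar $\lambda$, it follows that
$$
\vartheta(c\,u_{ji})=
\big(q^2\,X\vartheta(c)X^*+\lambda\,Y\vartheta(c)Y^*\big)_{ji}\;.
$$
Up to scalars, each basis monomial $u_{11}^ku_{12}^mu_{21}^n$ or
$u_{12}^mu_{21}^nu_{22}^k$ is reached from $1$ by steps of this kind. The four
choices of $(j,i)$ give the four recursion formulas of \cite{BCDT}. Their
consistency needs no check here, because $\vartheta$ is already known to exist.

Second, let $M$ be any Hopf module and $M^{{\rm co}\,C}$ its right $B$--module of
coinvariants. The proof of Proposition \ref{main} applies equally to the
multiplication map $M^{{\rm co}\,C}\ot_BP\to M$: the coinvariants of the source
have the form $m\ot_B1$, and $E(M)$ lies in the image. This map is therefore
bijective. So the structure theorem for Hopf modules over the instanton bundle,
which also follows from the general theory in \cite{SS}, is obtained at no
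extra cost.

\end{document}
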